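\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\bf A short proof of the second order limit laws for occupation times of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Xu's second order Kallianpur--Robbins laws for the $d$-dimensional fractional Brownian motion with Hurst index $H=\frac1d$. All moments are obtained from one pointwise inequality and dominated convergence.
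\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $B=\{B(t),\,t\ge0\}$ be a fractional Brownian motion in $\R^d$ with the critical Hurst index $H=\frac1d$. This process has no local time at the origin, and its occupation times grow logarithmically. For $d=2$, where $B$ is a planar Brownian motion, Kallianpur and Robbins \cite{KaRo} found that $(\log t)^{-1}\int_0^tf(B(s))\,ds$ converges in law to a multiple of an exponential variable when $f$ is bounded and integrable. Kasahara and Kotani \cite{KaKo} obtained the limit process, and they also treated the second order case $\int f=0$.

The first order law was carried over to all $d$ by K\^ono \cite{Kon}, and to several times by Kasahara and Kosugi \cite{KaKos}:
\begin{equation}\label{first}
\frac1n\int_0^{e^{nt}}f(B(s))\,ds\overset{f.d.}{\longrightarrow}\Big((2\pi)^{-\frac d2}\int_{\R^d}f(x)\,dx\Big)\,Z(t).
\end{equation}
Here $\overset{f.d.}{\longrightarrow}$ stands for convergence of finite dimensional distributions as $n\to\infty$, and $Z(t)=\ell(M^{-1}(t))$, where $M$ is the running maximum of a real Brownian motion $b$ started at $0$ and
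\[
\ell(t)=\lim_{\varepsilon\downarrow0}\frac1{4\varepsilon}\int_0^t\mathbf 1_{\{|b(s)|<\varepsilon\}}\,ds
\]
is its local time at $0$. With this normalization, $Z(t)$ is exponential with mean $t$.

The second order laws for all $d$ are due to Xu \cite{Xu}. The purpose of this paper is to give a simpler proof of his two theorems, under the same hypotheses. Write $\widehat f(\xi)=\int_{\R^d}e^{\iota \xi\cdot x}f(x)\,dx$ and
\[
F_n(t)=\frac1{\sqrt n}\int_0^{e^{nt}}f(B(s))\,ds,\qquad
C_{f,d}^2=\frac{d\,\Gamma(\frac d2)}{\pi^{\frac d2}(2\pi)^d}\int_{\R^d}|\widehat f(\xi)|^2|\xi|^{-d}\,d\xi .
\]

\begin{theorem}\label{main}
Let $f:\R^d\to\R$ be a bounded measurable function with $\int_{\R^d}f(x)\,dx=0$ and $\int_{\R^d}|f(x)||x|^\beta\,dx<\infty$ for some $\beta>0$. For each $t>0$, as $n\to\infty$,
\[
F_n(t)\overset{\mathcal L}{\longrightarrow}C_{f,d}\,\sqrt{Z(t)}\,\eta,
\]
where $\eta$ is standard normal and independent of $Z(t)$.
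\end{theorem}

\begin{theorem}\label{main0}
For $f$ as in Theorem \ref{main}, as $n\to\infty$,
\[
F_n(t)\overset{f.d.}{\longrightarrow}C_{f,d}\,W(\ell(M^{-1}(t))),
\]
where $W$ is a real Brownian motion independent of $B$ and $b$.
\end{theorem}

\begin{remark}\label{rem}
The hypotheses imply that $f\in L^1\cap L^2$, and they remain true when $\beta$ is decreased. We take $\beta\le1$ from now on. Then $|\widehat f(\xi)|\le c|\xi|^\beta$, which together with $\widehat f\in L^2$ shows that $C_{f,d}$ is finite.
\end{remark}

The proof in \cite{Xu} writes the moments as Fourier integrals over a truncated time domain and simplifies the integrand one factor at a time, by the chaining argument of Nualart and Xu \cite{NX}. Upper and lower limits are then estimated separately on further truncated domains. A second computation treats several times, and the limit is identified through the planar theorem of \cite{KaKo}. Song, Xu and Yu \cite{SXY} later extended Theorem \ref{main} to other Gaussian processes, again by chaining. The martingale method of \cite{JNNP} concerns dimension one, where the local time exists.

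We also compute moments, but we work with the joint density of $B(s_1),\dots,B(s_m)$ and use the condition $\int f=0$ in a single variable. This bounds $\E\prod_i f(B(s_i))$ in terms of the distance from any one of the times to its nearest neighbor (Proposition \ref{bound}). When the gaps between the times are measured on a logarithmic scale, this one inequality removes the odd moments, forces the times into pairs, and provides an integrable majorant. What remains is a pointwise limit, for which no rate is needed. Thus there is no chaining and no truncation, several times are handled together with one, and the limit is identified by computing the volume of a box.

Several ingredients come from earlier work. The pairing of consecutive times, and the gain of a power of the two adjacent gaps from $\int f=0$, appear in Fourier form in Hu, Nualart and Xu \cite{HNX}, for $Hd<1$. Increments of very different lengths were shown to be almost independent in \cite{Kon}, and the corresponding fact for distant increments is used in \cite{Xu}. Lemma \ref{gauss}(i) is a form of Berman's local nondeterminism \cite{Be}, and Lemma \ref{Z} is classical. We prove all of these facts in the form in which they are needed.

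Section 2 contains two elementary lemmas. Theorem \ref{main} is proved in Section 3, and Theorem \ref{main0} is deduced from the same computation in Section 4. Constants denoted by $c$ may depend on $d$, $f$, $\beta$, the order $m$ of the moment and the step function $h$ introduced below, but never on $n$ or on the variables of integration. We write $\iota=\sqrt{-1}$, and $\wedge$, $\vee$ for minimum and maximum.

\section{Preliminaries}

The coordinates $B^1,\dots,B^d$ of $B$ are independent centered Gaussian processes with $B^i(0)=0$ and $\E(B^i(t)-B^i(s))^2=|t-s|^{2H}$. Fix $m\ge1$. For a vector of gaps $u\in(0,\infty)^m$, put $s_0=0$ and
\[
s_i=u_1+\dots+u_i,\qquad \zeta_i=u_i^{-H}\big(B(s_i)-B(s_{i-1})\big),\qquad 1\le i\le m.
\]
Let $R=R(u)$ be the covariance matrix of the first coordinates $\zeta^1_1,\dots,\zeta^1_m$. Its diagonal entries equal $1$. Set $\gamma(x)=e^{-|x|^2/(4m)}$ for $x\in\R^d$.

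\begin{lemma}\label{gauss}
\begin{itemize}
\item[(i)] The vector $(\zeta_1,\dots,\zeta_m)$ has a density $q_u$ on $(\R^d)^m$, and
\[
q_u(z)+|\nabla q_u(z)|\le c\prod_{j=1}^m\gamma(z_j)\qquad\text{for all $u$ and $z$.}
\]
\item[(ii)] Let $i<j$. Then $R_{ij}\to0$ if $u_i/u_j$ tends to $0$ or $\infty$, and also if $u_i$ and $u_j$ are fixed and $s_{j-1}-s_i\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the representation of Mandelbrot and Van Ness \cite{MVN},
\[
B^1(t)=a_H\int_\R\big[(t-r)_+^{H-\frac12}-(-r)_+^{H-\frac12}\big]\,dV(r),
\]
where $a_H>0$ and $V$ is a two-sided Brownian motion. The part of $\zeta_i^1$ that comes from $r\in(s_{i-1},s_i)$ has variance $\kappa=a_H^2/(2H)$. It is independent of $\zeta^1_1,\dots,\zeta^1_{i-1}$ and the rest of $\zeta^1_i$. Hence
\[
\det R=\prod_{i=1}^m\mathrm{Var}(\zeta^1_i\mid\zeta^1_1,\dots,\zeta^1_{i-1})\ge\kappa^m .
\]
As $R$ has trace $m$, its eigenvalues lie in $[\kappa^m m^{1-m},m]$. The formula for the Gaussian density now gives $q_u(z)+|\nabla q_u(z)|\le c(1+|z|)e^{-|z|^2/(2m)}$, which proves (i).

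(ii) Let $a=u_i\wedge u_j$, $a'=u_i\vee u_j$, $\delta=s_{j-1}-s_i$ and $\varphi(x)=(x+a)^{2H}-x^{2H}$. Then
\[
R_{ij}=\frac{\varphi(\delta+a')-\varphi(\delta)}{2(aa')^H}.
\]
Since $2H\le1$, the function $\varphi$ is nonincreasing on $[0,\infty)$ with values in $[0,a^{2H}]$. So $|R_{ij}|\le(a/a')^H$, which is the first claim. The second holds because $\varphi$ has a finite limit at infinity.
\end{proof}

The second lemma describes the law of $Z$.

\begin{lemma}\label{Z}
The process $Z$ has independent increments, $Z(0)=0$, and
\[
\E\big(Z(t)-Z(a)\big)^k=k!\,(t-a)\,t^{k-1}\qquad\text{for } 0\le a<t,\ k\ge1.
\]
\end{lemma}

\begin{proof}
For fixed $t$, $M^{-1}(t)$ is almost surely the time $\tau_t$ at which $b$ first hits $t$. By Tanaka's formula \cite[Chapter VI]{RY}, $b^+-\ell$ is a martingale. Since $\ell$ increases only when $b=0$, the process $(1+\lambda b^+)e^{-\lambda\ell}$ is a local martingale for every $\lambda>0$, and it is bounded up to time $\tau_t$. Optional stopping in the filtration $(\mathcal F_s)$ of $b$ gives
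\[
\E\big[e^{-\lambda(Z(t)-Z(a))}\,\big|\,\mathcal F_{\tau_a}\big]=\frac{1+\lambda a}{1+\lambda t}=\frac at+\Big(1-\frac at\Big)\frac1{1+\lambda t}.
\]
Thus $Z(t)-Z(a)$ is independent of $\mathcal F_{\tau_a}$. It is $0$ with probability $a/t$, and otherwise exponential with mean $t$.
\end{proof}

We use the method of moments in the following form \cite[Theorems 30.1 and 30.2]{Bi}: if $\E X_n^m\to\E Y^m$ for all $m$, and $\E Y^{2k}\le(2k)!\,K^k$ for some $K$ and all $k$, then $X_n$ converges in law to $Y$.

\section{Proof of Theorem \ref{main}}

Let $\Phi(u)=\E\prod_{j=1}^mf(B(s_j))$. Since $Hd=1$,
\begin{equation}\label{Phi}
\Phi(u)=\int_{(\R^d)^m}q_u(z)\prod_{j=1}^m\frac{f(x_j)}{u_j}\,dx,\qquad z_j=\frac{x_j-x_{j-1}}{u_j^H},\quad x_0=0.
\end{equation}
The whole proof rests on the following inequality.

\begin{proposition}\label{bound}
Put $u_{m+1}=\infty$. For every $i\in\{1,\dots,m\}$,
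\[
|\Phi(u)|\le c\,(1+u_i\wedge u_{i+1})^{-\beta H}\prod_{j=1}^m\frac1{1+u_j}.
\]
\end{proposition}

\begin{proof}
Whatever the value of $x_{j-1}$,
\begin{equation}\label{one}
\int_{\R^d}\frac{|f(x_j)|}{u_j}\,\gamma(z_j)\,dx_j\le\frac{\|f\|_1}{u_j}\wedge\big(\|f\|_\infty\|\gamma\|_1\big)\le\frac c{1+u_j}.
\end{equation}
Insert Lemma \ref{gauss}(i) in (\ref{Phi}) and integrate in the order $x_m,\dots,x_1$. This gives
\begin{equation}\label{crude}
|\Phi(u)|\le c\prod_{j=1}^m\frac1{1+u_j},
\end{equation}
which is enough if $a:=u_i\wedge u_{i+1}\le1$.

Suppose that $a>1$. Let $z'$ be the value taken by $z$ when $x_i$ is replaced by $0$. As $z'$ does not depend on $x_i$ and $\int f=0$, we may replace $q_u(z)$ by $q_u(z)-q_u(z')$ in (\ref{Phi}). The vectors $z$ and $z'$ differ only at the indices in $J=\{i,i+1\}\cap\{1,\dots,m\}$, and $|z-z'|\le2|x_i|a^{-H}$. By Lemma \ref{gauss}(i) and the mean value theorem,
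\[
|q_u(z)-q_u(z')|\le c\,\big(1\wedge|z-z'|\big)\prod_{j\notin J}\gamma(z_j)\le c\,a^{-\beta H}|x_i|^\beta\prod_{j\notin J}\gamma(z_j).
\]
Integrate again in the order $x_m,\dots,x_1$. For $j\notin J$ use (\ref{one}). For $j\in J$ we have $u_j>1$, so the integral in $x_j$ is at most
\[
\frac1{u_j}\int_{\R^d}|f(x)|(1+|x|^\beta)\,dx\le \frac c{1+u_j}.
\]
Since $a^{-\beta H}\le2(1+a)^{-\beta H}$, the result follows.
\end{proof}

It costs nothing to consider several times at once. Fix $0=t_0<t_1<\dots<t_N$ and $\theta_1,\dots,\theta_N\in\R$, and set
\[
h=\sum_{r=1}^N\theta_r\mathbf 1_{(-\infty,t_r]},\qquad
X_n=\sum_{r=1}^N\theta_rF_n(t_r)=\frac1{\sqrt n}\int_0^\infty h\Big(\frac{\log s}n\Big)f(B(s))\,ds.
\]

\begin{proposition}\label{moments}
If $m$ is odd, then $\E X_n^m\to0$. If $m=2k$, then
\begin{equation}\label{limit}
\lim_{n\to\infty}\E X_n^{2k}=\frac{(2k)!}{2^k}\,C_{f,d}^{2k}\int_{(0,\infty)^k}\prod_{j=1}^kh(w_1\vee\dots\vee w_j)^2\,dw.
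\end{equation}
\end{proposition}

\begin{proof}
Order the $m$ times and use the logarithmic gaps $v_i=\log(1+u_i)$ as variables. With $G(v)=\Phi(u)\prod_{i=1}^m(1+u_i)$,
\begin{equation}\label{mom}
\E X_n^m=\frac{m!}{n^{m/2}}\int_{(0,\infty)^m}G(v)\prod_{i=1}^mh\Big(\frac{\log s_i}n\Big)\,dv.
\end{equation}
For $n\ge1$ the integrand vanishes outside $(0,nT]^m$, where $T=t_N+1$.

\medskip\noindent\textbf{Step 1}\quad We show that only alternating long and short gaps contribute. Put $v_{m+1}=\infty$ and
\[
\mu(v)=\max_{1\le i\le m}(v_i\wedge v_{i+1}),\qquad S(v)=\{1\le i\le m:\ v_i\le\mu(v)\}.
\]
Apply Proposition \ref{bound} at an index where the maximum is attained. With $\varepsilon=\beta H/m$, we get
\begin{equation}\label{dom}
|G(v)|\le c\,e^{-\beta H\mu(v)}\le c\prod_{i\in S(v)}e^{-\varepsilon v_i}.
\end{equation}
So, for each set $S$, the region $\{v:S(v)=S\}$ contributes $O(n^{m/2-|S|})$ to (\ref{mom}).

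If $i\notin S(v)$, then $i<m$ and $i+1\in S(v)$, by the definition of $\mu(v)$. The pairs $\{i,i+1\}$ with $i\notin S(v)$ are therefore disjoint, and $|S(v)|\ge m/2$. Equality means that these pairs cover $\{1,\dots,m\}$, that is, $m$ is even and $S(v)=\{2,4,\dots,m\}$. All other regions contribute $O(n^{-1/2})$. This settles the odd moments. For $m=2k$, it allows us to restrict (\ref{mom}) to
\[
A=\big\{v:\ S(v)=\{2,4,\dots,2k\}\big\}.
\]

\medskip\noindent\textbf{Step 2}\quad We pass to the limit on $A$. The substitution $v_{2j-1}=nw_j$, $1\le j\le k$, cancels the factor $n^{-k}$. By (\ref{dom}), the integrand restricted to $A$ is bounded by
\[
c\prod_{j=1}^k\mathbf 1_{\{w_j\le T\}}\,e^{-\varepsilon v_{2j}},
\]
which is integrable and does not depend on $n$. It remains to find its limit almost everywhere. Fix $v_2,v_4,\dots,v_{2k}$, and fix distinct positive numbers $w_1,\dots,w_k$ outside $\{t_1,\dots,t_N\}$. The even gaps $u_{2j}$ are then fixed, while $u_{2j-1}=e^{nw_j}-1$.

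For large $n$ we have $\mu(v)=\max_jv_{2j}$ and $v\in A$. Both $n^{-1}\log s_{2j-1}$ and $n^{-1}\log s_{2j}$ tend to $w_1\vee\dots\vee w_j$, so the product of the values of $h$ tends to the integrand in (\ref{limit}).

Next, the ratio of an odd gap to any other gap tends to $0$ or $\infty$, and any two even gaps are separated by an odd one. By Lemma \ref{gauss}(ii), $R(u)$ tends to the identity matrix. Hence $q_u(z)\to\prod_ip(z_i)$ locally uniformly, where $p$ is the standard normal density on $\R^d$. For fixed $x$ in (\ref{Phi}), $z_{2j-1}\to0$ and $z_{2j}$ does not depend on $n$. Since $q_u\le c$ and $f\in L^1$, dominated convergence in (\ref{Phi}) gives
\[
G(v)\longrightarrow\prod_{j=1}^kp(0)\,(1+u_{2j})\,\rho(u_{2j}),
\]
where
\[
\rho(a)=\int_{\R^{2d}}f(x)f(y)\,\frac1a\,p\Big(\frac{y-x}{a^H}\Big)\,dx\,dy,\qquad a>0.
\]
As $(1+u_{2j})\,dv_{2j}=du_{2j}$, we conclude that
\[
\lim_{n\to\infty}\E X_n^{2k}=(2k)!\,\Big(p(0)\int_0^\infty\rho(a)\,da\Big)^k\int_{(0,\infty)^k}\prod_{j=1}^kh(w_1\vee\dots\vee w_j)^2\,dw.
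\]

\medskip\noindent\textbf{Step 3}\quad We evaluate the constant. By Plancherel's formula,
\[
\rho(a)=\frac1{(2\pi)^d}\int_{\R^d}|\widehat f(\xi)|^2e^{-\frac12|\xi|^2a^{2H}}\,d\xi .
\]
Moreover, $\int_0^\infty e^{-\frac12|\xi|^2a^{2/d}}da=2^{\frac d2}\,\frac d2\,\Gamma(\frac d2)\,|\xi|^{-d}$ and $p(0)=(2\pi)^{-\frac d2}$. Tonelli's theorem gives $p(0)\int_0^\infty\rho(a)\,da=\frac12C_{f,d}^2$, and (\ref{limit}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=1$, $t_1=t$ and $\theta_1=1$. The odd moments of $F_n(t)$ tend to $0$, and the moment of order $2k$ tends to $(2k)!\,(C_{f,d}^2\,t/2)^k$. These are the moments of $C_{f,d}\sqrt{Z(t)}\,\eta$, because $\E Z(t)^k=k!\,t^k$ and $\E\eta^{2k}=(2k)!/(2^kk!)$. The method of moments applies.
\end{proof}

\section{Proof of Theorem \ref{main0}}

We only have to recognize the integral in (\ref{limit}). Put $\Delta_r=Z(t_r)-Z(t_{r-1})$ for $1\le r\le N$.

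\begin{proposition}\label{box}
Let $g$ be equal to a constant $g_r$ on each interval $(t_{r-1},t_r]$, and to $0$ on $(t_N,\infty)$. For every $k\ge1$,
\[
\E\Big(\sum_{r=1}^Ng_r\Delta_r\Big)^k=k!\int_{(0,\infty)^k}\prod_{j=1}^kg(w_1\vee\dots\vee w_j)\,dw.
\]
\end{proposition}

\begin{proof}
Given nonnegative integers $k_1,\dots,k_N$ with sum $k$, consider the set of $w$ for which, for each $r$, exactly $k_r$ of the $k$ running maxima $w_1\vee\dots\vee w_j$ lie in $(t_{r-1},t_r]$. This set is a box. Indeed, cut the coordinates into consecutive blocks of lengths $k_1,\dots,k_N$. The condition says that, whenever the $r$-th block is nonempty, its first coordinate lies in $(t_{r-1},t_r]$ and its other coordinates lie in $(0,t_r]$. By Lemma \ref{Z}, the volume of the box is
\[
\prod_{r:\,k_r\ge1}(t_r-t_{r-1})\,t_r^{k_r-1}=\prod_{r=1}^N\frac{\E\Delta_r^{k_r}}{k_r!}.
\]
The integrand equals $\prod_rg_r^{k_r}$ on this box and vanishes outside the union of the boxes. Summing over $k_1,\dots,k_N$ gives the multinomial expansion of the left-hand side, since the $\Delta_r$ are independent.
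\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Let
\[
Y=C_{f,d}\sum_{r=1}^N\theta_rW(Z(t_r))=C_{f,d}\sum_{r=1}^Nh(t_r)\big(W(Z(t_r))-W(Z(t_{r-1}))\big).
\]
Given $Z$, the variable $Y$ is centered normal with variance $C_{f,d}^2\sum_rh(t_r)^2\Delta_r$. So its odd moments vanish, and
\[
\E Y^{2k}=\frac{(2k)!}{2^kk!}\,C_{f,d}^{2k}\;\E\Big(\sum_{r=1}^Nh(t_r)^2\Delta_r\Big)^k .
\]
By Proposition \ref{box} with $g=h^2$, this is the right-hand side of (\ref{limit}), which is at most $(2k)!\,(C_{f,d}^2\|h\|_\infty^2t_N)^k$. Proposition \ref{moments} and the method of moments show that $X_n$ converges in law to $Y$. The $t_r$ and $\theta_r$ are arbitrary, so the Cram\'er--Wold theorem gives the convergence of the finite dimensional distributions at positive times. The time $t=0$ may be included, because $|F_n(0)|\le\|f\|_\infty/\sqrt n$ and $Z(0)=0$.
\end{proof}

\end{document}
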